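\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Exp}{\mathbb{E}}

\title{Short Proofs of the Black-Box Limitations\\ on ``Extreme High-End'' PRGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

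\begin{document}
\maketitle

\begin{abstract}
A black-box proof in the hardness vs.\ randomness paradigm recovers a function $f:\B^\ell\to\B$ from any adversary that breaks the object built from $f$, using $a$ bits of advice and $q$ queries per input. Shaltiel and Viola (ITCS 2022) proved two limitations on such proofs that hold at the ``extreme high-end'', where $a$ is close to $2^\ell$. We give short, elementary proofs of both.
\begin{itemize}
\item In a black-box construction of a pseudorandom generator, $j$ outputs can be fixed at the cost of $a+j\cdot(\log q+O(1))$ bits of information about $f$. This rules out black-box pseudo-entropy generators with short seed. Our proof is an induction whose step is one tail bound and one averaging.
\item Black-box hardness amplification to $\half+\eps$ needs $\Omega(\max(1/\eps,\ \ell-\log(2a)))$ queries. The original proof passes to depth 3 circuits and treats the two terms separately, by the switching lemma and by iterated restrictions of CNFs. We replace all of this with one argument based on the Cauchy--Schwarz inequality. It gives the stronger bound $\Omega((\ell-\log a)/\eps^2)$, which also carries over to local list-decoding.
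\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background}

Hard functions can be converted into pseudorandom generators (PRGs) \cite{NW,IW}. Fast derandomization calls for conversions that lose almost nothing: from a function on $\ell$ bits with hardness $2^{(1-o(1))\ell}$, one wants $m=2^{(1-o(1))\ell}$ pseudorandom bits from a seed of length $(1+o(1))\log m$. Such ``extreme high-end'' PRGs were obtained under additional assumptions by Doron, Moshkovitz, Oh and Zuckerman \cite{DMOZ}, who apply an extractor to a pseudo-entropy generator (PEG), and by Chen and Tell \cite{CT}, who compose two PRGs.

Shaltiel and Viola \cite{SV22} found a black-box obstacle to removing the additional assumption from each of these two approaches.

\paragraph{Goals of this paper.}
Our aim is to prove their two theorems as simply as we can, with no loss in parameters. The proofs are self-contained apart from two standard estimates on the binomial distribution. Theorem numbers for \cite{SV22} refer to its arXiv version.

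\subsection{Black-box proofs}

We work in the model of \cite{SV22}. For Boolean functions $f,g$ on a common domain, $\agr(f,g)$ is the fraction of inputs on which they agree. The \emph{advantage} of a test $D:\B^m\to\B$ against $G:\B^r\to\B^m$ is $\Pr[D(G(U_r))=1]-\Pr[D(U_m)=1]$, where $U_n$ is uniform on $\B^n$.

\begin{definition}[Black-box proofs]
A \textsf{black-box proof} consists of a map $\Con$, which assigns a function $\Con_f$ to each $f:\B^\ell\to\B$, and a deterministic procedure $\Red^{(\cdot)}(x,\alpha)$ making at most $q$ adaptive oracle queries. Whenever $D$ breaks $\Con_f$, some advice string $\alpha\in\B^a$ must satisfy $\agr(\Red^D(\cdot,\alpha),f)\ge\rho$. There are three types of proof.
\begin{description}[noitemsep]
\item[$\eps$-PRG:] $\Con_f:\B^r\to\B^m$, and $D$ breaks it if its advantage exceeds $\eps$ in absolute value.
\item[$(k,\eps)$-PEG:] $\Con_f:\B^r\to\B^m$, and $D$ breaks it if $D$ accepts at most $2^k$ strings and has advantage greater than $\eps$.
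\item[Amplification to $\half+\eps$:] $\Con_f:\B^{\ell'}\to\B$, and $D$ breaks it if $\agr(D,\Con_f)\ge\half+\eps$. For this type we take $\rho=1$.
\end{description}
\end{definition}

\subsection{Our Results}

\subsubsection{Limitations on black-box PRGs and PEGs}

\begin{definition}[Cost of fixing outputs \cite{SV22}]
Let $I_f\subseteq\B^m$ be the image of $\Con_f$, and let $F:\B^\ell\to\B$ be uniformly random. Then $\Fix_j(\Con)$ is the least $h$ such that $\Pr[W\subseteq I_F]\ge 2^{-h}$ for some set $W$ of $j$ strings. It is infinite if there is no such $h$.
\end{definition}

\begin{theorem}[Many outputs can be fixed]
\label{thm:fix}
Let $(\Con,\Red)$ be a black-box $\eps$-PRG proof, or a black-box $(k,\eps)$-PEG proof with $k\ge r$. Assume that $q\ge1$, $\rho=\half+\eta$ with $0<\eta\le\half$, and $\eps<1-2^{r-m}$.\footnote{The statements in \cite{SV22} also allow $\eps=1-2^{r-m}$. This endpoint requires the convention that advantage exactly $\eps$ counts as breaking, and under that convention our proof covers it unchanged. Without the convention, no test breaks an injective $\Con_f$, and the conclusion can fail.} Then for every $j\ge1$,
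\[
a+j\log\frac{4q}{\eta}\le\frac{\eta^2 2^\ell}{2}
\qquad\Longrightarrow\qquad
\Fix_j(\Con)\le a+j\log\frac{4q}{\eta}.
\]
\end{theorem}

The general statements of Shaltiel and Viola \cite[Theorems 3.1, 3.8 and 3.9]{SV22} follow by substitution.

\begin{corollary}
\label{cor:fix}
Assume also that $q\le2^\ell$, $\eta\ge2^{-\ell}$ and $a\le\eta^22^\ell/10$. Then:
\begin{enumerate}[noitemsep]
\item $\Fix_j(\Con)\le a+j\cdot(\log q+\log\frac4\eta)$ for every $j\le\eta^22^\ell/(10\ell)$.
\item $r\ge\ell-\log\ell-2\log\frac1\eta-5$.
\end{enumerate}
\end{corollary}

The case $\eta=0.01$ gives their Theorems 1.11 and 1.14. The second item is the obstacle to the approach of \cite{DMOZ}, which needs a PEG with seed length $o(\ell)$.

\paragraph{Technique.}
Suppose we have already found a set $W$ of outputs of $\Con_f$. To find another, run the reduction on a random input, answer its queries according to $W$, and pick one of the queries at random. This guess does not look at $f$. It is nevertheless a new output with probability at least $\eta/2q$, unless the oracle $W$ already lets the reduction approximate $f$, and that happens for very few $f$.

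The use of the image $I_f$ as a test, and the plan of fixing outputs one at a time, are from \cite{SV22}. They run a greedy process on strings that are likely to be outputs. If it stops early, they use a union bound and Markov's inequality to extract a large family of functions with a common approximator. They then bound the size of such a family and solve for $q$. Guessing a random query makes this analysis of the stopping time unnecessary.\footnote{It also takes care of a small omission. The simulation in \cite{SV22} answers every query by zero, and their Claim 3.16 does not account for queries to strings that were already fixed, where the answer is one.}

\subsubsection{Lower bounds on black-box hardness amplification}

\begin{theorem}[Amplification needs many queries]
\label{thm:amp}
Every black-box proof of amplification to $\half+\eps$ with $0<\eps\le\frac1{10}$ and $1\le a\le2^\ell/10$ has
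\[
q=\Omega\left(\frac{\ell-\log a}{\eps^2}\right).
\]
\end{theorem}

Since $\ell-\log a\ge1$, this implies the bound $\Omega(\max(1/\eps,\ \ell-\log(2a)))$ of \cite[Theorem 1.15]{SV22}, and it does so without their assumption on $\ell'$. It also implies the bound of Grinberg, Shaltiel and Viola \cite{GSV} for worst-case hard functions. Table~\ref{tab} compares the three. We make no attempt to optimize the hidden constant.

\begin{table}[ht]
\centering
\caption{Lower bounds for black-box amplification to $\half+\eps$. Here $\nu>0$ is a small constant.}
\label{tab}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Result & Advice & Bound on $q$ & Main tools\\
\hline\hline
\cite{GSV} & $a\le2^{\nu\ell}$ & $\Omega(\ell/\eps^2)$ & fixed-set lemma\\
\cite{SV22} & $a\le2^\ell/10$ & $\Omega(1/\eps)$ & depth 3 circuits, switching lemma\\
\cite{SV22} & $a\le2^\ell/10$ & $\Omega(\ell-\log(2a))$ & depth 3 circuits, covers of CNFs\\
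Theorem~\ref{thm:amp} & $a\le2^\ell/10$ & $\Omega((\ell-\log a)/\eps^2)$ & Cauchy--Schwarz\\
\hline
\end{tabular}
\end{table}

\paragraph{Technique.}
Give the reduction a noisy copy of $\Con_F$. Each query then reveals only about $\eps^2$ bits about $F$. Running the reduction on all inputs takes $q2^\ell$ queries and recovers $2^\ell$ bits, of which the advice explains at most a tenth. This already forces $q=\Omega(1/\eps^2)$, and the formal proof is three lines long (Section~\ref{sec:warm}).

For the logarithmic factor, we run the reduction on random inputs, one after another. During the first $\Omega(2^\ell/(\eps^2q))$ runs it has read too little to approximate $F$. Each of these runs therefore errs with probability at least $\Omega(e^{-5\eps^2q})$, even given that the earlier ones were correct. Yet for some advice string, all runs are correct with probability $\Omega(2^{-a})$.

\paragraph{Earlier work.}
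Comparing a noisy codeword with a uniform oracle is the common starting point of \cite{Vio,SV10,GSV,RSV,SV22}, and the idea is credited there to Madhu Sudan. The passage to depth 3 circuits, which we avoid, builds on Applebaum et al.\ \cite{AASY}. Our hybrid oracles, which are uniform outside a small set, resemble those in the fixed-set lemma of \cite{GSV}. Exposing likely queries by random executions goes back at least to Impagliazzo and Rudich \cite{IR}. Lemma~\ref{lem:compare} below is the textbook $\chi^2$ change of measure, and its use in Section~\ref{sec:warm} is essentially a strong converse for a noisy channel with feedback. A different kind of query lower bound, which depends on the rate of the code, was recently proved by Dikstein et al.\ \cite{DHIP}.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} lists the two estimates we use. Sections~\ref{sec:fix} and~\ref{sec:amp}, which are independent of each other, prove Theorems~\ref{thm:fix} and~\ref{thm:amp}. Section~\ref{sec:codes} treats local list-decoding, and Section~\ref{sec:open} discusses what remains open.

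\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base two. We identify functions with their truth tables, and sets with their indicator functions. For an oracle procedure $R$, we write $R^D$ for the function $x\mapsto R^D(x)$. A \emph{noisy copy} of a string $w$ is obtained by keeping each bit with probability $\half+\eps$ and flipping it otherwise, independently.

\begin{fact}[Hoeffding \cite{Hoe}]
\label{fact:hoeffding}
If $F\in\B^N$ is uniform and $C\in\B^N$ is independent of $F$, then $\Pr[\agr(C,F)\ge\half+\lambda]\le e^{-2\lambda^2N}$ for every $\lambda>0$.
\end{fact}

\begin{fact}[Greenberg and Mohri \cite{GM}]
\label{fact:mean}
If $X$ is binomial with parameters $n$ and $p>1/n$, then $\Pr[X\ge np]>\frac14$. Hence a noisy copy $D$ of any $w\in\B^n$ has $\agr(D,w)\ge\half+\eps$ with probability at least $\frac14$ (the case $n=1$ being immediate).
\end{fact}

The second fact serves only to avoid a condition on $n$. For $n\ge1/\eps^2$, one could use Chebyshev's inequality instead, with bias $2\eps$ and different constants.

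\section{Limitations on black-box PRGs and PEGs}
\label{sec:fix}

\subsection{Proof of Theorem~\ref{thm:fix}}

The test $I_f$ accepts every output of $\Con_f$, and it accepts at most $2^r$ strings. So it breaks $\Con_f$, both as a PRG and as a PEG. By averaging, there is an advice string $\alpha$ such that, writing $R=\Red(\cdot,\alpha)$, the set
\[
A=\left\{f:\ \agr(R^{I_f},f)\ge\tfrac12+\eta\right\}
\]
satisfies $\Pr[F\in A]\ge2^{-a}$. Let $\delta=e^{-\eta^22^\ell/2}$, and for $W\subseteq\B^m$ let
\[
\mu(W)=\Pr[F\in A\text{ and }W\subseteq I_F].
\]

\begin{claim}
\label{clm:step}
If $\mu(W)\ge2\delta$, then $\mu(W\cup\{z\})\ge\frac{\eta}{4q}\cdot\mu(W)$ for some $z\notin W$.
\end{claim}

\begin{proof}
Let $A'$ be the set of $f\in A$ with $W\subseteq I_f$ and $\agr(R^W,f)<\half+\frac\eta2$. Since $R^W$ is a fixed function, Fact~\ref{fact:hoeffding} gives $\Pr[F\in A']\ge\mu(W)-\delta\ge\mu(W)/2$.

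For $f\in A'$, the functions $R^W$ and $R^{I_f}$ differ on at least an $\eta/2$ fraction of the inputs. On each such input $x$, the run $R^W(x)$ makes a query on which the two oracles differ, that is, a query in $I_f\setminus W$.

Choose $x\in\B^\ell$ and $i\in[q]$ uniformly, and let $Z$ be the $i$-th query of $R^W(x)$, or $\bot$ if there is none. Then $\Pr[Z\in I_f\setminus W]\ge\eta/2q$ for every $f\in A'$. As $Z$ is independent of $F$, one of its values $z$ satisfies
\[
\Pr[F\in A'\text{ and }z\in I_F\setminus W]\ \ge\ \frac{\eta}{2q}\cdot\frac{\mu(W)}{2}\ >\ 0.
\]
This $z$ is a string outside $W$, and the left-hand side is at most $\mu(W\cup\{z\})$.
\end{proof}

Let $h=a+j\log(4q/\eta)$, so that $2^{-h}\ge\delta$ by assumption. Start from $\mu(\emptyset)\ge2^{-a}$ and apply the claim $j$ times. This is allowed, because before each application $\mu(W)\ge2^{-a}(\eta/4q)^{j-1}\ge2\cdot2^{-h}\ge2\delta$. We end with a set $W$ of $j$ strings such that $\Pr[W\subseteq I_F]\ge\mu(W)\ge2^{-h}$. \qed

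\subsection{Proof of Corollary~\ref{cor:fix}}

We have $\log(4q/\eta)\le2\ell+2\le4\ell$. For $j\le\eta^22^\ell/(10\ell)$ this gives $a+j\log(4q/\eta)\le\eta^22^\ell/2$, and the first item follows from Theorem~\ref{thm:fix}. Since $|I_f|\le2^r$, the value $\Fix_{2^r+1}(\Con)$ is infinite. By the first item, $2^r+1>\eta^22^\ell/(10\ell)$, which gives the second. \qed

\section{Limitations on black-box hardness amplification}
\label{sec:amp}

Throughout this section $0<\eps\le\frac1{10}$. We prove the following statement about decoding a random noisy codeword.

\begin{proposition}
\label{prop:noisy}
Let $a\ge1$ be a real number with $a+3\le N/4$, and let $\Enc:\B^N\to\B^n$ be any map. Let $F\in\B^N$ be uniform, and let $D$ be a noisy copy of $\Enc(F)$. Suppose that a deterministic procedure $R$ makes at most $q$ queries on each input $x\in[N]$, and that $\Pr[R^D=F]\ge2^{-(a+2)}$. Then $q=\Omega(\log(N/a)/\eps^2)$.
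\end{proposition}

\paragraph{Theorem~\ref{thm:amp} follows from Proposition~\ref{prop:noisy}.}
Take $N=2^\ell$ and $\Enc=\Con$. The assumption $1\le a\le N/10$ gives $a+3\le N/4$, since either $N=16$ and $a=1$, or $N\ge32$. By Fact~\ref{fact:mean}, $D$ breaks $\Con_F$ with probability at least $\frac14$. By averaging, there is an $\alpha$ for which $R=\Red(\cdot,\alpha)$ satisfies $\Pr[R^D=F]\ge2^{-(a+2)}$. \qed

\subsection{Noisy oracles and uniform oracles}
\label{sec:warm}

\begin{lemma}
\label{lem:compare}
Let one of $P,Q$ be the uniform distribution on $\B^n$, and let the other be the distribution of a noisy copy of a fixed string. If an event $E$ is decided by a decision tree of depth $d$, then
\[
P(E)^2\le e^{5\eps^2d}\cdot Q(E).
\]
\end{lemma}

\begin{proof}
We may assume that no path queries a bit twice. By Cauchy--Schwarz, $P(E)^2\le Q(E)\cdot S$, where $S=\sum_vP(v)^2/Q(v)$ and $v$ ranges over the leaves. For a single bit, $\sum_{b\in\B}P(b)^2/Q(b)$ equals $1+4\eps^2$ or $1/(1-4\eps^2)$, and both are at most $e^{5\eps^2}$. Since the bits are independent, induction on the depth gives $S\le e^{5\eps^2d}$.
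\end{proof}

As $(\Exp\,Y)^2\le\Exp\,Y^2$, the inequality remains true when both probabilities are averaged over a random choice of the string and the tree. We use it in this form.

\paragraph{The bound in terms of $\eps$ alone.}
Although it is not needed below, this case shows how the lemma is used. Given $F$, the event $R^D=F$ is decided by $qN$ queries to $D$. With a uniform oracle in place of $D$, it has probability $2^{-N}$. Hence $2^{-2(a+2)}\le e^{5\eps^2qN}\cdot2^{-N}$, and $2(a+2)\le N/2$ gives $q=\Omega(1/\eps^2)$.

\subsection{Proof of Proposition~\ref{prop:noisy}}

Let $y=\eps^2q$. It is positive, since $q=0$ would give $\Pr[R^D=F]=2^{-N}$. Let $X_1,X_2,\ldots\in[N]$ and $U\in\B^n$ be uniform, independent of each other and of $(F,D)$. Let $E_t$ be the event that $R^D(X_i)=F(X_i)$ for all $i\le t$. By assumption,
\begin{equation}
\label{eq:lower}
\Pr[E_t]\ge2^{-(a+2)}\qquad\text{for every }t\ge0.
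\end{equation}

\begin{claim}
\label{clm:err}
If $0\le t\le N/(100y)$, then $\Pr[E_{t+1}\mid E_t]\le1-e^{-5y}/1600$.
\end{claim}

\begin{proof}
Let $H$ be the hybrid oracle that equals $D$ on the positions read by the runs $R^D(X_1),\ldots,R^D(X_t)$, and equals $U$ elsewhere.

We first show that $R$ errs often with the oracle $H$. Given $F$, $U$ and $X_1,\ldots,X_t$, the event $\agr(R^H,F)\ge0.95$ is decided by $qt$ queries to $D$. If $D$ were replaced by an independent uniform string, then $H$ would be independent of $F$, and by Fact~\ref{fact:hoeffding} the event would have probability at most $e^{-0.4N}$. By Lemma~\ref{lem:compare} and \eqref{eq:lower},
\[
\Pr[\agr(R^H,F)\ge0.95]\ \le\ \left(e^{5yt}\cdot e^{-0.4N}\right)^{1/2}\ \le\ e^{-0.175N}\ \le\ 2^{-N/4}\ \le\ \tfrac12\Pr[E_t].
\]
So given $E_t$, with probability at least $\half$ the function $R^H$ errs on at least $\frac1{20}$ of the inputs. Since $X_{t+1}$ is a fresh uniform input,
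\[
\Pr[R^H(X_{t+1})\ne F(X_{t+1})\mid E_t]\ge\tfrac1{40}.
\]

We now return to the oracle $D$. Condition on $F$, on $X_1,\ldots,X_{t+1}$, and on the answers received in the first $t$ runs. This determines whether $E_t$ holds, and it fixes $D$ and $H$ to the same values on the positions read. On the remaining positions, $H$ is uniform and $D$ is still a noisy copy of $\Enc(F)$. Whether $R$ errs on $X_{t+1}$ is decided by at most $q$ queries to these positions. Lemma~\ref{lem:compare}, averaged over the conditionings in which $E_t$ holds, gives
\[
\left(\tfrac1{40}\right)^2\le e^{5y}\cdot\Pr[R^D(X_{t+1})\ne F(X_{t+1})\mid E_t].\qedhere
\]
\end{proof}

The claim applies to more than $N/(100y)$ values of $t$. Multiplying these bounds and using \eqref{eq:lower},
\[
2^{-(a+2)}\le\exp\left(-\frac{N}{100y}\cdot\frac{e^{-5y}}{1600}\right).
\]
Since $a+2\le3a$, we get $ye^{5y}\ge cN/a$ for $c=10^{-6}$. By Bernoulli's inequality,
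\[
e^{6y}\ \ge\ 1+ye^{5y}\ \ge\ 1+cN/a\ \ge\ (1+N/a)^c.
\]
Thus $\eps^2q=y\ge\frac c6\ln(N/a)$. \qed

\section{Lower bounds for local list-decoding}
\label{sec:codes}

Following \cite{RSV}, a \emph{$(\half-\eps,L,q,\delta)$-local list-decoder} for $\Enc:\B^k\to\B^n$ is a $q$-query procedure $\Dec^w(i,j,s,r)$, with coins $s$ and $r$, that has the following property. Whenever $\agr(w,\Enc(f))\ge\half+\eps$, with probability at least $\frac23$ over $s$ there is a $j\in[L]$ such that $\Pr_r[\Dec^w(i,j,s,r)\ne f_i]\le\delta$ for every $i\in[k]$.

\begin{theorem}
\label{thm:codes}
If $k\ge50$, $0<\eps\le\frac1{10}$, $0<\delta\le\frac13$ and $L\le2^{k/20}$, then every such decoder has
\[
q=\Omega\left(\frac1{\eps^2}\cdot\min\left(\log\frac1\delta,\ \log\frac{k}{\log(3L)}\right)\right).
\]
\end{theorem}

For small $\eps$, the previous bound was $\Omega(1/(\eps\log k))$ \cite[Theorem 5.4]{SV22}. Ron-Zewi, Shaltiel and Varma \cite{RSV} proved the tight bound $\Omega(\log(1/\delta)/\eps^2)$ for $L\le2^{k^{0.9}}$ and $\eps,\delta>k^{-\nu}$, where $\nu>0$ is a constant, and asked whether it holds for smaller $\eps$. Theorem~\ref{thm:codes} shows that it does.

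\begin{proof}
By taking the majority of a constant number of runs, we may assume that $\delta\le\frac1{200}$. Let $F\in\B^k$ be uniform, let $D$ be a noisy copy of $\Enc(F)$, and choose $s,r$ at random. By Fact~\ref{fact:mean}, the definition above, and Markov's inequality, with probability at least $\frac14\cdot\frac23\cdot\half=\frac1{12}$ there is a $j$ for which $\Dec^D(\cdot,j,s,r)$ differs from $F$ on a set $S$ of at most $2\delta k$ indices.

There are at most $L\cdot2^{H_2(2\delta)k}$ pairs $(j,S)$, where $H_2$ is the binary entropy function. Fix the best $s,r,j,S$, and let $R$ be the decoder with its outputs flipped on $S$. Then $\Pr[R^D=F]\ge2^{-(a+2)}$ for $a=\log(3L)+H_2(2\delta)k$. Since $H_2(0.01)<0.081$, we have $a+3\le k/4$, and Proposition~\ref{prop:noisy} gives $q=\Omega(\log(k/a)/\eps^2)$. The theorem follows because $k/a\ge4$ and $H_2(2\delta)=O(\sqrt\delta)$.
\end{proof}

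\section{Conclusion and Open Problems}
\label{sec:open}

Shaltiel and Viola asked whether the bound $\Omega(\ell/\eps^2)$ for amplification extends to long advice. Theorem~\ref{thm:amp} gives it for $a\le2^{(1-\gamma)\ell}$, for every constant $\gamma>0$. For $a=2^{(1-o(1))\ell}$ it gives the factor $1/\eps^2$, but with $\ell-\log a$ in place of $\ell$. Is $(\ell-\log a)/\eps^2$ the right answer for all parameters for which a black-box proof exists?

Their central question is not addressed here: is there a black-box PRG proof with $r=(1+o(1))\ell$, $m=2^{(1-o(1))\ell}$, $a=m^{1+o(1)}$ and $q=m^{o(1)}$?

\end{document}
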